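\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\me}{\mathcal E}
\newcommand{\md}{\mathcal D}
\newcommand{\mf}{\mathcal F}
\newcommand{\mg}{\mathcal G}
\newcommand{\mh}{\mathcal H}
\newcommand{\mx}{\mathcal X}
\newcommand{\wass}{\mathbf W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title[Sharp equilibration in a thin film equation]{Sharp global equilibration rate in a thin film equation with second-order diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the thin-film equation on the line with quadratic confinement of strength $\lambda$ and a second-order term generated by an energy density $h$. Global convergence to equilibrium was known for small $h$, at a rate slightly below $2\lambda$. We obtain the optimal rate $2\lambda$, for the energy and for the squared $H^1$, $L^1$ and Wasserstein distances, under the one-sided condition $h''(r)\ge-\frac\theta2\sqrt{\lambda/r}$ with $\theta<1$. In particular, stabilizing terms may have any size and any growth. The result follows from a sharp energy--dissipation inequality, which can fail for every $\theta>1$. We prove it by comparing a density, on each component of each superlevel set, with the stationary profile of the same height.
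\end{abstract}

\maketitle

\section{Introduction}
This paper determines the rate at which probability densities on $\R$ approach equilibrium under the evolution
\begin{equation}\label{eq:tf}
\partial_t\rho=-(\rho\,\rho_{xxx})_x+\lambda(\rho\,x)_x+(\rho\,h'(\rho)_x)_x,\qquad\lambda>0.
\end{equation}
The three terms represent surface tension, confinement, and a force such as gravity. The last one is stabilizing where $h''>0$ and destabilizing where $h''<0$. For the existence theory of such equations we refer to \cite{BF,BP,CEFFJ}.

In the Wasserstein metric, \eqref{eq:tf} is the gradient flow \cite{O,MMS} of
\[
\me(\rho)=\int_\R\Big[\frac12\rho_x^2+\frac\lambda2x^2\rho+h(\rho)\Big]\dd x.
\]
The associated dissipation is
\[
\md(\rho)=\int_{\{\rho>0\}}\rho\,\mu_x^2\dd x,\qquad \mu=-\rho_{xx}+\frac\lambda2x^2+h'(\rho),
\]
for $\rho\in H^2(\R)\cap H^3_{loc}(\{\rho>0\})$. For all other $\rho$ we put $\md(\rho)=+\infty$.

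The Dirichlet energy is not geodesically semi-convex \cite{CS}, so the general theory of \cite{AGS} gives no rate. For $h=0$, an algebraic relation with a porous medium equation replaces convexity. It yields the rate $2\lambda$ for an entropy \cite{CT} and for the energy \cite{MMS}; see also \cite{CU}.

The work closest to ours is that of Parsch \cite{P}, who perturbs this relation. He takes $h=\eps h_0$, where $|h_0''(r)|\le\frac A2\min\{r^{-1/2},r^{1/2}\}$ and $h_0^{(4)}$ satisfies a further bound. For $\eps$ below an unspecified threshold, he proves that the squared $L^1$ distance to the unique minimizer is $O(e^{-(2\lambda-C\eps)t})$. Outside the perturbative regime, Gnann and Ibrahim \cite{GI} treat $h(r)=r^4/12$. They obtain the optimal rate in weighted Sobolev norms of any order, for compactly supported data close to the stationary profile.

We obtain the optimal rate for all data of finite energy, with no upper bound on $h''$ and an explicit lower bound.

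\subsection{Comparison at equal height}
Our goal is the inequality $\md\ge2\lambda(\me-\min\me)$. Let $\lambda=1$. For a constant $C$, put
\begin{equation}\label{eq:GU}
\mg_C(\rho)=\me(\rho)-C\int_\R\rho\dd x,\qquad U=\rho_{xx}+C-h'(\rho).
\end{equation}
Integration by parts gives
\begin{equation}\label{eq:deficit}
\md(\rho)-2\mg_C(\rho)=\int_{\{\rho>0\}}\big[\rho\,(U_x^2+2U)-2\rho_x^2\big]\dd x.
\end{equation}
The confinement has disappeared from the right-hand side. For each $H>0$ there is one stationary profile $u_H$ of height $H$, and it minimizes $\mg_C$ for a suitable $C=C(H)$. We choose $H=\max\rho$, although $u_H$ then has the wrong mass, and show that \eqref{eq:deficit} is at least $-2\mg_C(u_H)$. Since $\mg_C(u_H)$ is the minimum over all masses, this suffices.

The layer-cake formula removes the degenerate weight $\rho$ from \eqref{eq:deficit}. What remains is the integral of $U_x^2+2U$ over an interval, which is estimated sharply in Lemma \ref{lem:key}. Two classical ideas are behind this approach: fixing the maximum, as in Sz.-Nagy's proof of the sharp one-dimensional Gagliardo--Nirenberg inequalities \cite{N}, and Weierstrass' fields of extremals.

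\subsection{Assumptions and main results}
Let $\mx$ be the set of non-negative $\rho\in H^1(\R)$ with $\int(1+x^2)\rho\dd x<\infty$. Let $\mx_1$ be the subset with unit mass, and $\wass$ the Wasserstein-2 distance. The following hypothesis is in force unless we say otherwise.

\begin{hypothesis}\label{hyp}
The function $h\in C^1([0,\infty[)\cap C^2(]0,\infty[)$ satisfies $h(0)=h'(0)=0$, and there is $\theta\in[0,1[$ with
\[
h''(r)\ge-\frac\theta2\sqrt{\frac\lambda r}\qquad\text{for all }r>0.
\]
\end{hypothesis}

\begin{remark}
Every convex $h$ with this regularity and normalization is admissible, for example $h(r)=\kappa r^m$ with any $\kappa>0$ and $m>1$. The functions $\eps h_0$ of \cite{P} are admissible for all $0<\eps<\sqrt\lambda/A$.
\end{remark}

As in \cite{MMS,P}, we study limits of the minimizing movement scheme, which is recalled in Section \ref{sec:ex}. We call them \emph{variational solutions}.

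\begin{theorem}[Existence]\label{thm:ex}
Each $\rho_0\in\mx_1$ is the initial value of a variational solution. Every variational solution is $\wass$-continuous, belongs to $L^2_{loc}([0,\infty[,H^2(\R))$, and satisfies
\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int_\R\big[\rho\,\partial_t\zeta+(\rho\,\zeta_x)_x\,\mu\big]\dd x\dd t=0
\qquad\text{for all }\zeta\in C_c^\infty(]0,\infty[\times\R).
\end{equation}
\end{theorem}

\begin{theorem}[Global minimizer and functional inequalities]\label{thm:ineq}
The energy has exactly one minimizer $\bar\rho$ in $\mx_1$. It is even, compactly supported and of class $C^1$. There is $K=K(h,\lambda)$ such that $\mf(\rho):=\me(\rho)-\me(\bar\rho)$ satisfies, for all $\rho\in\mx_1$,
\begin{align}
2\lambda\,\mf(\rho)&\le\md(\rho),\label{eq:ED}\\
\tfrac\lambda2\wass^2(\rho,\bar\rho)&\le\mf(\rho),\label{eq:Tal}\\
\|\rho-\bar\rho\|_{H^1}^2+\|\rho-\bar\rho\|_{L^1}^2&\le K\,\mf(\rho).\label{eq:H1}
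\end{align}
\end{theorem}

\begin{theorem}[Convergence at the optimal rate]\label{thm:main}
Every variational solution with initial value $\rho_0\in\mx_1$ satisfies, for all $t\ge0$,
\begin{gather}
\tfrac\lambda2\wass^2(\rho(t),\bar\rho)\le\mf(\rho(t))\le\mf(\rho_0)\,e^{-2\lambda t},\label{eq:decay}\\
\|\rho(t)-\bar\rho\|_{H^1}^2+\|\rho(t)-\bar\rho\|_{L^1}^2\le K\,\mf(\rho_0)\,e^{-2\lambda t}.\label{eq:decay2}
\end{gather}
\end{theorem}

\begin{proposition}[Optimality]\label{prop:opt}
\emph{(a)} For every admissible $h$, translates of $\bar\rho$ give equality in \eqref{eq:ED}, \eqref{eq:Tal} and \eqref{eq:decay}. The exponent in \eqref{eq:decay2} is optimal for each of the two norms.

\emph{(b)} The inequality $\md\ge2\lambda(\me-\inf_{\mx_1}\me)$ on $\mx_1$ remains true for $\theta=1$. For each $\theta>1$ it is false for $h(r)=-\frac23\theta\sqrt\lambda\,r^{3/2}$.
\end{proposition}

We make no claim about the long-time behavior for more strongly destabilizing terms, or in higher dimensions.

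\begin{remark}
The results hold for any mass $M>0$. Indeed, $M^{-1}\rho(t/M,x)$ solves \eqref{eq:tf} with $\lambda/M$ and $M^{-2}h(Mr)$, and $\theta$ is unchanged. For $\lambda=1/5$ and $h(r)=r^4/12$, the function
\[
n(s,y)=(1+s)^{-1/5}\rho\big(\log(1+s),(1+s)^{-1/5}y\big)
\]
is a weak solution of the equation $\partial_sn+(nn_{yyy})_y-(n^3n_y)_y=0$ studied in \cite{GI}. By \eqref{eq:decay2}, its $L^1$ distance to the self-similar solution of equal mass is $O(s^{-1/5})$. For these solutions and this norm, the local rate of \cite{GI} therefore holds for all non-zero data in $\mx$.
\end{remark}

\subsection{Outline}
Section \ref{sec:ex} adapts the standard construction of solutions to Hypothesis \ref{hyp}. Section \ref{sec:prof} studies the profiles $u_H$. Section \ref{sec:conv} proves Theorems \ref{thm:ineq} and \ref{thm:main}, and the appendix proves Proposition \ref{prop:opt}.

\subsection{Notations}
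Let $a=\lambda^{1/5}$. The substitution $\rho(t,x)=a\tilde\rho(\lambda t,ax)$, $\tilde h(r)=a^{-4}h(ar)$ preserves the mass and $\theta$, and replaces $\lambda$ by $1$. It gives $\me=a^3\tilde\me$, $\md=a^8\tilde\md$ and $\wass=a^{-1}\tilde\wass$. \emph{We therefore take $\lambda=1$ from now on.} We write $\me_0$ for the energy with $h=0$, $\mh(\rho)=\int\rho\log\rho\dd x$ for the entropy, and $\|\cdot\|_p$ for the norm of $L^p(\R)$.

\section{Construction of weak solutions}\label{sec:ex}
The method of this section is that of \cite{JKO,MMS}, also used in \cite{CEFFJ,P}. We check that it needs only the lower bound on $h''$.

\subsection{Energy and dissipation}
\begin{lemma}\label{lem:comp}
On $\mx$ we have $\me\ge(1-\theta)\me_0$ and $\|\rho\|_1\le c\,\me_0(\rho)^{5/7}$. Every sequence of bounded energy has a subsequence that converges weakly in $H^1$ and strongly in $L^1\cap L^\infty$. Along it, $\me$ is lower semi-continuous.
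\end{lemma}
\begin{proof}
The first bound follows from $h(r)\ge-\frac23\theta r^{3/2}$ and
\[
\frac23\int\rho^{3/2}\dd x=-\int x\sqrt\rho\,\rho_x\dd x\le\me_0(\rho).
\]
For the second, take $L=\me_0(\rho)^{1/7}$ in $\|\rho\|_1\le(2L)^{1/3}\|\rho\|_{3/2}+L^{-2}\int x^2\rho\dd x$. Compactness follows from Rellich's theorem, the moment bound, and $\|w\|_\infty^3\le c\|w\|_1\|w_x\|_2^2$. Finally, $\me_0$ is lower semi-continuous, and $\int h(\rho)\dd x$ converges because $h$ is Lipschitz on bounded sets.
\end{proof}

For $\rho\in\mx\cap H^2(\R)$, define
\[
\Sigma=\tfrac12\rho_x^2-\rho\rho_{xx}+\rho h'(\rho)-h(\rho)\in L^1(\R).
\]
\begin{lemma}\label{lem:stress}
We have $\Sigma_x+x\rho=(\rho\mu)_x-\rho_x\mu$ in distributions on $\R$. If $\md(\rho)<\infty$, this distribution is the function $\rho\mu_x$, extended by zero to $\{\rho=0\}$, and \eqref{eq:deficit} holds for every $C$.
\end{lemma}
\begin{proof}
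The first identity is the chain rule. Let $\md(\rho)<\infty$ and $\delta>0$. Then
\[
\big((\rho-\delta)_+\mu\big)_x=\mathbf 1_{\{\rho>\delta\}}\big(\rho_x\mu+(\rho-\delta)\mu_x\big),
\]
and letting $\delta\to0$ gives the second claim. Since $\mu_x=x-U_x$, it says that $\Sigma_x=-\rho U_x$. Testing with cut-offs of $x$, we find
\[
\int x\rho U_x\dd x=\int\Sigma\dd x=\int\big[\tfrac32\rho_x^2+\rho h'(\rho)-h(\rho)\big]\dd x.
\]
Expanding $\md=\int\rho(x-U_x)^2\dd x$ now gives
\[
\md-2\mg_C=\int\big[\rho U_x^2-4\rho_x^2+2\rho(C-h'(\rho))\big]\dd x.
\]
This is \eqref{eq:deficit}, because $\int\rho\rho_{xx}\dd x=-\int\rho_x^2\dd x$.
\end{proof}

\subsection{The minimizing movement scheme}
Let $\tau>0$ and $\hat\rho\in\mx_1$. By Lemma \ref{lem:comp}, the functional $\me+\frac1{2\tau}\wass^2(\cdot,\hat\rho)$ has a minimizer $\rho^+$ in $\mx_1$. Iterating from $\rho_0$, with any choice of minimizers, gives a sequence $(\rho_n)$. Put $\rho^\tau(t)=\rho_n$ for $(n-1)\tau<t\le n\tau$. A variational solution is a curve $\rho$ such that $\rho^\tau(t)\to\rho(t)$ narrowly for all $t\ge0$, along some sequence $\tau\to0$.

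\begin{proposition}[Regularity and Euler--Lagrange equation]\label{prop:step}
Let $T$ be the optimal map from $\rho^+$ to $\hat\rho$, and let $\mu$ correspond to $\rho^+$. Then
\[
\tau\|\rho^+_{xx}\|_2^2\le2\big(\mh(\hat\rho)-\mh(\rho^+)\big)+3\tau,\qquad \mu_x=\frac{T-x}\tau\quad\text{a.e. in }\{\rho^+>0\}.
\]
In particular, $\md(\rho^+)=\tau^{-2}\wass^2(\rho^+,\hat\rho)$.
\end{proposition}
\begin{proof}
We use the flow interchange argument of \cite{MMS}. Let $\rho^s$ be the heat flow from $\rho^+$. The function $f(r)=h'(r)+\sqrt r$ is non-decreasing. Hence $\int f(\rho^s)\rho^s_{xx}\dd x\le0$, as one sees by approximating $\rho^s_{xx}$ in $L^1$ by second difference quotients. It follows that
\[
\frac{\mathrm d}{\mathrm ds}\me(\rho^s)=-\|\rho^s_{xx}\|_2^2+1+\int h'(\rho^s)\rho^s_{xx}\dd x\le-\frac12\|\rho^s_{xx}\|_2^2+\frac32.
\]
The heat flow satisfies $\wass^2(\rho^s,\hat\rho)-\wass^2(\rho^+,\hat\rho)\le2s(\mh(\hat\rho)-\mh(\rho^s))$, see \cite[Chapter 11]{AGS}. Since $\rho^+$ is a minimizer and $\|\rho^s_{xx}\|_2$ decreases in $s$, we obtain
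\[
\tau\big(\|\rho^s_{xx}\|_2^2-3\big)\le2\big(\mh(\hat\rho)-\mh(\rho^s)\big).
\]
The first claim follows as $s\to0$.

Next, compare $\rho^+$ with $(\mathrm{id}+s\xi)_\#\rho^+$ for $\xi\in C_c^\infty(\R)$ and both signs of $s$. This gives
\[
\int(x\rho^+\xi-\Sigma\xi_x)\dd x=\frac1\tau\int\rho^+(T-x)\xi\dd x.
\]
Thus $\Sigma_x+x\rho^+=\rho^+(T-x)/\tau$, and $\Sigma\in H^1_{loc}(\R)$. Solving the definition of $\Sigma$ for $\rho^+_{xx}$ shows that $\rho^+\in H^3_{loc}(\{\rho^+>0\})$. The first identity of Lemma \ref{lem:stress} now identifies $\mu_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Minimality gives $\me(\rho_n)\le\me(\rho_0)$ and $\sum_n\wass^2(\rho_n,\rho_{n-1})\le2\tau\me(\rho_0)$. Hence
\[
\wass^2(\rho^\tau(s),\rho^\tau(t))\le2\me(\rho_0)(|t-s|+\tau).
\]
Lemma \ref{lem:comp} and a diagonal argument produce a variational solution, and any such solution is H\"older continuous for $\wass$.

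Consider a sequence $\rho^\tau$ converging to it. By Lemma \ref{lem:comp}, the convergence holds in $L^1\cap L^\infty$ at each time, with uniform bounds. The entropy is bounded on sublevel sets of $\me$ in $\mx_1$, so Proposition \ref{prop:step} bounds $\rho^\tau$ in $L^2_{loc}([0,\infty[,H^2)$. By interpolation, $\rho^\tau\to\rho$ strongly in $L^2_{loc}([0,\infty[,H^1)$. Also, $\mu^\tau\rightharpoonup\mu$ weakly in $L^2_{loc}$.

For $\zeta\in C_c^\infty(\R)$, Taylor's formula, Proposition \ref{prop:step} and Lemma \ref{lem:stress} yield
\[
\Big|\int\zeta\,(\rho_n-\rho_{n-1})\dd x-\tau\int(\rho_n\zeta_x)_x\,\mu_n\dd x\Big|\le\frac12\|\zeta_{xx}\|_\infty\wass^2(\rho_n,\rho_{n-1}).
\]
Apply this to $\zeta(n\tau,\cdot)$ and sum by parts in $n$. The total error is $O(\tau)$, and the limit is \eqref{eq:weak}.
\end{proof}

\section{Global minimizers of the energy}\label{sec:prof}

\subsection{Stationary profiles}
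A \emph{profile} of height $H>0$ with multiplier $C>h'(H)$ is an even function $u\in C^1(\R)$ with $u(0)=H$ such that, for some $0<R<\infty$, we have $u'<0$ on $]0,R[$, $u=0$ on $[R,\infty[$, and
\begin{equation}\label{eq:ode}
u''=\tfrac12x^2+h'(u)-C\qquad\text{in }]-R,R[.
\end{equation}
The slope $v=-u'$ then solves
\begin{equation}\label{eq:v}
v''=h''(u)\,v-x.
\end{equation}
Let $\sigma:[0,H]\to[0,R]$ be the inverse of $u|_{[0,R]}$, and put $z=v\circ\sigma$. As functions of the level $r$, these satisfy
\begin{equation}\label{eq:level}
\sigma'=-1/z,\qquad (z^2)'=\sigma^2+2h'(r)-2C,\qquad z(0)=z(H)=0.
\end{equation}

\begin{lemma}\label{lem:minprof}
If $u\in\mx\setminus\{0\}$ minimizes $\me$ among functions of the same mass, then $u$ is a profile. If $u$ also minimizes $\mg_C$ over $\mx$, its multiplier is $C$.
\end{lemma}
\begin{proof}
Symmetric decreasing rearrangement preserves $\int h(u)\dd x$ and does not increase $\|u'\|_2$. It strictly lowers the second moment unless it leaves $u$ unchanged. So $u$ is symmetric decreasing. Variations inside $\{u>0\}={]-R,R[}$ give \eqref{eq:ode}, with the given $C$ in the second case. Since $u$ is bounded, \eqref{eq:ode} forces $R<\infty$.

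Now add a small multiple of a test function $\xi\ge0$ supported near $R$, and correct the mass inside $]-R,R[$. Minimality gives
\[
u'(R-)\,\xi(R)+\int_R^\infty\big(\tfrac12x^2-C\big)\xi\dd x\ge0.
\]
Concentrating $\xi$ at $R$ shows $u'(R-)\ge0$, so $u\in C^1(\R)$.

On $[0,R[$ we have $v\ge0$. At a zero of $v$ in $]0,R[$, equation \eqref{eq:v} would give $v''<0$, which is impossible. If $v'(0)=0$, it would give $v=-x^3/6+o(x^3)$, which is also impossible. Hence $v>0$ on $]0,R[$ and $C-h'(H)=v'(0)>0$.
\end{proof}

\begin{lemma}[Slope bound]\label{lem:slope}
Every profile satisfies $v\le x\sqrt u$ on $[0,R]$.
\end{lemma}
\begin{proof}
Put $\omega=v/\sqrt u-x$, so that $\omega(0)=0$. The function $u^{3/2}\omega'=uv'+\frac12v^2-u^{3/2}$ tends to $0$ at $R$. By \eqref{eq:v} and Hypothesis \ref{hyp},
\[
(u^{3/2}\omega')'=u\,h''(u)v-xu+\tfrac32\sqrt u\,v\ge u\,\omega.
\]
If $\omega$ were positive somewhere, there would be a point where $\omega>0$ and $\omega'>0$. From there on, $u^{3/2}\omega'$ would be positive and increasing, a contradiction.
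\end{proof}

\begin{lemma}\label{lem:cross}
Let $u_1,u_2$ be profiles with multipliers $C_1\ge C_2$. There is no level $r_0>0$ below both heights at which $\sigma_2>\sigma_1$ and $z_2<z_1$.
\end{lemma}
\begin{proof}
By \eqref{eq:level}, $\sigma_2-\sigma_1$ and $z_1^2-z_2^2$ have negative derivatives as long as both are positive. So both would grow as $r$ decreases from $r_0$ to $0$. This contradicts $z_1(0)=z_2(0)=0$.
\end{proof}

\subsection{Dependence on the height}
We construct the profiles by shooting, a standard approach to source-type solutions; compare \cite{BPW,Be}.

\begin{lemma}\label{lem:shoot}
For each $H>0$ there is exactly one profile $u_H$ of height $H$. Its multiplier $C(H)$ is continuous in $H$.
\end{lemma}
\begin{proof}
For $C>h'(H)$, let $\phi$ solve \eqref{eq:ode} with $\phi(0)=H$ and $\phi'(0)=0$. Let $]0,\ell[$ be the maximal interval on which $\phi>0>\phi'$. It is bounded, since otherwise $\phi''\to+\infty$. Call $(H,C)$ an \emph{undershoot} if $\phi(\ell)>0$, and an \emph{overshoot} if $\phi'(\ell)<0$. These cases exclude each other. If neither occurs, $\phi$ defines a profile.

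For an undershoot, $\phi'(\ell)=0$ and $\phi'''(\ell)=\ell>0$. Since $\phi'<0$ before $\ell$, this forces $\phi''(\ell)>0$. So $\phi'$ changes sign while $\phi>0$, and the undershoots form an open set. The overshoots form an open set too. Shortly before $\ell$, nearby solutions are arbitrarily small and have slope at most $\phi'(\ell)/2$. Their second derivatives are uniformly bounded, so they reach zero with negative slope.

Fix $H$. For $C=h'(H)$ the solution has $\phi'=x^3/6+o(x^3)$, so slightly larger $C$ are undershoots. For large $C$ we have $\phi''\le-C/2$ on $[0,\min\{1,\ell\}]$, which gives an overshoot. By connectedness, some $C$ gives a profile.

Suppose that $C_1>C_2$ both do. As $r\uparrow H$ we have $z_i^2\sim2(C_i-h'(H))(H-r)$. Thus $z_2<z_1$ and $\sigma_2>\sigma_1$ near $H$, against Lemma \ref{lem:cross}. This proves uniqueness. It follows that all $C\in{]h'(H),C(H)[}$ are undershoots and all $C>C(H)$ are overshoots. Since both sets are open in $(H,C)$, the function $C(H)$ is continuous.
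\end{proof}

\begin{lemma}\label{lem:mono}
The function $C(H)$ is positive and strictly increasing.
\end{lemma}
\begin{proof}
Let $u=u_H$. Multiply \eqref{eq:ode} by $u'$, integrate, and use Lemma \ref{lem:slope}:
\[
C(H)H=h(H)+\int_0^Rxu\dd x\ge h(H)+\int_0^R\sqrt u\,v\dd x\ge\tfrac23(1-\theta)H^{3/2}.
\]
So $C(H)$ is positive and tends to infinity with $H$. As it is continuous, it remains to show that it is locally injective.

Let $\psi$ solve $\psi''=h''(u)\psi$ with $\psi(0)=1$ and $\psi'(0)=0$. Put $L=2H^{1/4}$. Lemma \ref{lem:slope} gives $\sqrt u\ge(L^2-x^2)/4$ on $[0,R]$. Hence $L\le R$, and $h''(u)>-2/(L^2-x^2)$ on $[0,L[$. The function $\chi=1-x^2/L^2$ solves $\chi''=-2\chi/(L^2-x^2)$, so Sturm comparison gives $\psi>\chi$ on $]0,L[$. By \eqref{eq:v},
\[
(v'\psi-v\psi')(x)=v'(0)-\int_0^xs\,\psi(s)\dd s,
\]
while Lemma \ref{lem:slope} gives $v'(0)\le\sqrt H=\int_0^Ls\,\chi(s)\dd s$. Therefore there is $x_1\in{]0,L[}$ at which $\psi>0$ and $v'\psi-v\psi'<0$.

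For parameters near $(H,C(H))$, the shooting solution reaches the level $u(x_1)$ at a position $S$ near $x_1$, with slope $-Z$. Both $S$ and $Z$ are $C^1$ functions of the parameters. At $(H,C(H))$,
\[
\partial_HS=\frac\psi v(x_1)>0,\qquad\partial_HZ=\frac{v'\psi-v\psi'}v(x_1)<0.
\]
Two distinct heights near $H$ with the same multiplier would thus contradict Lemma \ref{lem:cross}.
\end{proof}

We write $R_H,\sigma_H,z_H$ for the objects associated with $u_H$. For $0<r\le H$, define
\[
k_H(r)=C(H)-h'(r),\qquad g_H=2\sigma_Hk_H-\tfrac13\sigma_H^3-z_H.
\]

\begin{proposition}\label{prop:family}
Let $H>0$ and $C=C(H)$.
\begin{enumerate}
\item[(a)] The profile $u_H$ is the unique minimizer of $\mg_C$ over $\mx$.
\item[(b)] We have $k_H>0$ on $]0,H]$.
\item[(c)] If $H'<H$, then $u_{H'}\le u_H$, and hence $\sigma_{H'}\le\sigma_H$ on $[0,H']$.
\item[(d)] For $0<\delta<H$, we have $\int_\delta^Hg_H\dd r=\mg_C(\min\{u_H,\delta\})-\mg_C(u_H)\ge0$.
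\end{enumerate}
\end{proposition}
\begin{proof}
(a) A minimizer exists by Lemma \ref{lem:comp}. For $\eta\in\mx\setminus\{0\}$ we have
\[
\mg_C(s^4\eta(\cdot/s))=-Cs^5\|\eta\|_1+o(s^5)\qquad\text{as }s\to0.
\]
So every minimizer is non-zero, and is a profile with multiplier $C$ by Lemma \ref{lem:minprof}. By Lemmas \ref{lem:shoot} and \ref{lem:mono}, it equals $u_H$.

(b) We have $C(H)\ge C(r)>h'(r)$.

(c) With $C'=C(H')<C$,
\begin{multline*}
\mg_{C'}(\min\{u_{H'},u_H\})+\mg_C(\max\{u_{H'},u_H\})\\
=\mg_{C'}(u_{H'})+\mg_C(u_H)-(C-C')\int(u_{H'}-u_H)_+\dd x.
\end{multline*}
By (a), the last integral vanishes.

(d) The coarea and layer-cake formulas give
\[
\mg_C(u_H)-\mg_C(\min\{u_H,\delta\})=\int_\delta^H\Big[z_H+\int_{-\sigma_H}^{\sigma_H}\big(\tfrac12x^2-k_H(r)\big)\dd x\Big]\dd r=-\int_\delta^Hg_H\dd r.
\]
The sign follows from (a).
\end{proof}

By Lemma \ref{lem:comp}, $\me$ has a minimizer $\bar\rho$ in $\mx_1$. By Lemma \ref{lem:minprof}, it is one of the profiles $u_H$, and Proposition \ref{prop:family}(a) shows that it is unique. This proves the first two assertions of Theorem \ref{thm:ineq}.

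\section{Exponential convergence at the optimal rate}\label{sec:conv}

\subsection{An estimate on one interval}
The next lemma is the core of the proof. It does not require $\rho$ to be monotone, and it is an equality for $\rho=u_H$.

\begin{lemma}\label{lem:key}
Let $\rho\in C^\infty([0,b])$ satisfy $\rho(0)=H$, $\rho'(0)=0$, $\rho''(0)<0$, and $0<\rho<H$ on $]0,b]$. Put $U=\rho''+k_H(\rho)$ and $y=\sigma_H(\rho)$. Then
\[
\int_0^b(U_x^2+2U)\dd x\ge2y(b)U(b)-\tfrac13y(b)^3.
\]
\end{lemma}
\begin{proof}
Write $u=u_H$ and $k=k_H$, so that $\rho=u(y)$. The function $y$ is $C^2$ on $]0,b]$. Since $z_H(r)^2\sim2k(H)(H-r)$ near $H$, it is $C^1$ on $[0,b]$, with $y(0)=0$ and $y'(0)=(-\rho''(0)/k(H))^{1/2}$. By \eqref{eq:ode},
\begin{equation}\label{eq:Uy}
U-\tfrac12y^2=u''(y)\big((y')^2-1\big)+u'(y)\,y''\ \text{ on }]0,b],\qquad U(0)=k(H)\big(1-y'(0)^2\big).
\end{equation}
For $x\in[0,b]$ and $\eta\in\R$, define
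\[
G(x,\eta)=\int_0^x(U_x^2+2U)\dd x'-2\eta\,U(x)+\tfrac13\eta^3,\qquad\Gamma(x)=G(x,y(x)).
\]
Then $\Gamma\in C^1([0,b])$ and $\Gamma(0)=0$. We must show $\Gamma(b)\ge0$. Direct differentiation gives
\begin{equation}\label{eq:char}
(\partial_x+\partial_\eta)G=(U_x-\eta)^2\ge0,\qquad\partial_\eta G=\eta^2-2U.
\end{equation}
In particular, $\Gamma'\ge0$ on $\{y'=1\}$. It therefore suffices to prove $\Gamma(c)\ge\Gamma(a)$ for every component $]a,c[$ of the open set $\{y'\ne1\}\cap{]0,b[}$. Either $a=0$ or $y'(a)=1$. Put $\eta_0=y(c)-(c-a)$. By \eqref{eq:char},
\[
\Gamma(c)\ge G(a,\eta_0).
\]

\emph{Case 1: $y'>1$ on $]a,c[$.} Here $\eta_0\ge y(a)\ge0$. We have $y''(a)\ge0$ if $a>0$, and $y'(0)\ge1$ if $a=0$. In both situations \eqref{eq:Uy} gives $2U(a)\le y(a)^2$. So $G(a,\cdot)$ is non-decreasing on $[y(a),\infty[$, and $G(a,\eta_0)\ge\Gamma(a)$.

\emph{Case 2: $y'<1$ on $]a,c[$.} Here $\eta_0\le y(a)$, and in the same way \eqref{eq:Uy} gives $2U(a)\ge y(a)^2$. So $G(a,\cdot)$ is non-increasing on $[0,y(a)]$. If $\eta_0\ge0$, we conclude as before.

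Suppose that $\eta_0<0$. Then $x_1=c-y(c)$ lies in $]a,c[$, and \eqref{eq:char} gives
\begin{equation}\label{eq:axis}
\Gamma(c)\ge G(x_1,0)\ge G(a,0)+2\int_a^{x_1}U\dd x\ge\Gamma(a)+\tfrac23y(a)^3+2\int_a^{x_1}U\dd x.
\end{equation}
The function $\varphi=\rho'-u'(y)=u'(y)(y'-1)$ is non-negative on $[a,c]$ and vanishes at $a$. By \eqref{eq:ode} and Proposition \ref{prop:family}(b),
\[
U=\varphi'+k(\rho)(1-y')+\tfrac12y^2y'\ge\big(\varphi+\tfrac16y^3\big)'\qquad\text{on }]a,c[.
\]
Hence $\int_a^{x_1}U\dd x\ge-\frac16y(a)^3$, and \eqref{eq:axis} yields $\Gamma(c)\ge\Gamma(a)$.
\end{proof}

\subsection{Proof of the energy--dissipation inequality}
We first integrate Lemma \ref{lem:key} over the levels of a function with finitely many critical points.

\begin{lemma}\label{lem:levels}
Let $\delta>0$, and let $J$ be a finite union of disjoint compact intervals. Let $\rho\in C^\infty(J)$ satisfy $\rho>\delta$ in the interior of $J$, and $\rho=\delta$, $\rho_x\neq0$ on $\partial J$. Assume that its critical points are non-degenerate and have distinct values. Put $H=\max\rho$ and $U=\rho_{xx}+k_H(\rho)$. Then
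\begin{equation}\label{eq:levels}
\int_J\big[(\rho-\delta)(U_x^2+2U)-2\rho_x^2\big]\dd x\ge2\int_\delta^Hg_H\dd r-R_H\sum_{\partial J}\rho_x^2.
\end{equation}
\end{lemma}
\begin{proof}
For a regular value $r\in{]\delta,H[}$, let $I$ run through the components of $\{\rho>r\}$, and put $H_I=\max_I\rho$. By the layer-cake and coarea formulas, the left-hand side of \eqref{eq:levels} equals
\[
\int_\delta^H\sum_I\Big[\int_I(U_x^2+2U)\dd x-2\sum_{\partial I}|\rho_x|\Big]\dd r.
\]
On $I$, replacing $k_H$ by $k_{H_I}$ leaves $U_x$ unchanged and does not increase $U$, by Lemma \ref{lem:mono}. After this replacement, apply Lemma \ref{lem:key} on each side of the maximum point in $I$. By the definition of $g_{H_I}$, the last display is at least $A_1+A_2$, where
\begin{align*}
A_1&=2\int_\delta^H\sum_Ig_{H_I}(r)\dd r,\\
A_2&=\int_\delta^H\sum_I\sum_{\partial I}\big[2\sigma_{H_I}(r)\rho_{xx}+z_{H_I}(r)-2|\rho_x|\big]\dd r.
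\end{align*}

We group the terms of $A_1$ by local maxima. A local maximum of value $H'$ is the highest point of its component exactly for $r$ in an interval with endpoints $r'\ge\delta$ and $H'$. It contributes $2\int_{r'}^{H'}g_{H'}\dd r$, which is non-negative by Proposition \ref{prop:family}(d). For the global maximum we have $r'=\delta$. Thus $A_1\ge2\int_\delta^Hg_H\dd r$.

We group the terms of $A_2$ by the maximal intervals on which $\rho$ is monotone. Fix one of them, with range $[r_1,r_2]$, and regard $p=|\rho_x|$ as a function of $r$. Then $(p^2)'=2\rho_{xx}$ and $p(r_2)=0$. Also $p(r_1)=0$, unless $r_1=\delta$.

Let $I(r)$ be the component of $\{\rho>r\}$ with an endpoint in this interval. Put $s(r)=\sigma_{H_{I(r)}}(r)$ and $z(r)=z_{H_{I(r)}}(r)$. The map $r\mapsto H_{I(r)}$ is a non-increasing step function. By Proposition \ref{prop:family}(c), we have $0\le s\le R_H$, and the finitely many jumps of $s$ are downward. Between the jumps, $s'=-1/z$. Integration by parts gives
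\[
\int_{r_1}^{r_2}s\,(p^2)'\dd r\ge-R_H\,p(r_1)^2+\int_{r_1}^{r_2}\frac{p^2}z\dd r.
\]
Since $p^2/z+z-2p\ge0$, this interval contributes at least $-R_Hp(r_1)^2$. Summing, we get $A_2\ge-R_H\sum_{\partial J}\rho_x^2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:ED}]
Let $\rho\in\mx_1$ with $\md(\rho)<\infty$. Put $H=\max\rho$ and $C=C(H)$, and define $U$ by \eqref{eq:GU}. Since $\rho\in C^1(\R)$, almost every $\delta\in{]0,H[}$ is a regular value. For such $\delta$, the set $J=\{\rho\ge\delta\}$ is a finite union of compact intervals.

We claim that \eqref{eq:levels} holds for $\rho$. On a compact neighborhood of $J$ inside $\{\rho>0\}$, approximate $\rho$ in $H^3$ by smooth functions $\rho^j$ whose critical points are non-degenerate and have distinct values. After adding constants that tend to zero, we may assume $\max\rho^j=H$. The convergence also holds in $C^2$, so the endpoints of $\{\rho^j\ge\delta\}$ converge to those of $J$. The corresponding functions $U^j$ converge in $H^1$, because $h''$ is continuous on $]0,\infty[$. The claim follows from Lemma \ref{lem:levels}.

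Now let $\delta\to0$. Since $\rho\in H^2(\R)$,
\[
\sum_{\partial J}\rho_x^2=-2\int_{\{\rho>\delta\}}|\rho_x|\rho_{xx}\dd x\longrightarrow-\int_\R\big(|\rho_x|\rho_x\big)_x\dd x=0.
\]
The left-hand side of \eqref{eq:levels} tends to $\md(\rho)-2\mg_C(\rho)$, by \eqref{eq:deficit} and dominated convergence. Proposition \ref{prop:family}(d) gives $\int_\delta^Hg_H\dd r\to-\mg_C(u_H)$. With Proposition \ref{prop:family}(a), we conclude that
\[
\md(\rho)\ge2\big(\mg_C(\rho)-\mg_C(u_H)\big)\ge2\big(\mg_C(\rho)-\mg_C(\bar\rho)\big)=2\mf(\rho).\qedhere
\]
\end{proof}

\subsection{Decay along one step}
\begin{lemma}\label{lem:stepdecay}
Each step of the scheme satisfies
\[
\mf(\hat\rho)\ge(1+\tau)\mf(\rho^+)+\frac1{2\tau}\wass^2(\rho^+,\hat\rho)\ge(1+2\tau)\mf(\rho^+).
\]
\end{lemma}
\begin{proof}
For $0<s<\tau$, let $\eta_s$ be a minimizer for the step of size $s$ from $\hat\rho$. De Giorgi's variational interpolation \cite[Lemma 3.1.2 and Theorem 3.1.4]{AGS} gives $\me(\eta_s)\ge\me(\rho^+)$ and
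\[
\me(\hat\rho)-\me(\rho^+)=\frac{\wass^2(\rho^+,\hat\rho)}{2\tau}+\int_0^\tau\frac{\wass^2(\eta_s,\hat\rho)}{2s^2}\dd s.
\]
By Proposition \ref{prop:step} and \eqref{eq:ED}, the integrand equals $\frac12\md(\eta_s)\ge\mf(\eta_s)\ge\mf(\rho^+)$. Likewise, the first term equals $\frac\tau2\md(\rho^+)\ge\tau\mf(\rho^+)$.
\end{proof}

\subsection{Control of distances by the energy}
\begin{proof}[Proof of \eqref{eq:Tal}]
We use a discrete form of the argument of Otto and Villani \cite{OV}. Start the scheme at $\rho$. Put $\mf_n=\mf(\rho_n)$, $\wass_n=\wass(\rho_n,\rho_{n-1})$ and $c_\tau=(2+2\tau)^{-1/2}$. By Young's inequality and Lemma \ref{lem:stepdecay},
\[
\big(\sqrt{\mf_n}+c_\tau\wass_n\big)^2\le(1+\tau)\mf_n+\frac{\wass_n^2}{2\tau}\le\mf_{n-1}.
\]
Taking square roots and summing gives $c_\tau\wass(\rho,\rho_n)\le\sqrt{\mf(\rho)}$. Since $\mf_n\to0$, Lemma \ref{lem:comp} and the uniqueness of the minimizer imply $\rho_n\to\bar\rho$ in $L^1$. Let $n\to\infty$, using the lower semi-continuity of $\wass$, and then let $\tau\to0$.
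\end{proof}

\begin{proof}[Proof of \eqref{eq:H1}]
Write $\bar\rho=u=u_H$, drop the index $H$, and put $w=\rho-u$ and $x_0=R/2$. The constant $K$ may change from line to line.

By Lemma \ref{lem:comp} and uniqueness, there is $\beta>0$ such that $\mf(\rho)\le\beta$ implies
\begin{equation}\label{eq:close}
\|w\|_\infty\le\tfrac12\min\{u(x_0),H-u(x_0)\}.
\end{equation}
The same lemma bounds the left-hand side of \eqref{eq:H1} by $K(1+\mf(\rho))$. This settles the case $\mf(\rho)>\beta$, so we assume \eqref{eq:close}.

Let $\gamma[\rho]$ be the integrand of $\mg_C(\rho)$. By \eqref{eq:ode}, we have $\gamma[\rho]-\gamma[u]=q+(u'w)_x$ with
\[
q=\tfrac12w_x^2+h(\rho)-h(u)-h'(u)w+\mathbf 1_{\{|x|>R\}}\big(\tfrac12x^2-C\big)\rho.
\]
Thus $\mf(\rho)=\int q\dd x$. Since $\frac12R^2-C=u''(R-)\ge0$, Hypothesis \ref{hyp} gives
\begin{equation}\label{eq:q}
q\ge\tfrac12w_x^2-d,\qquad\text{where }d=\int_u^\rho\big(\sqrt r-\sqrt u\big)\dd r\ge0.
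\end{equation}

We next bound $\int d\dd x$. On $[x_0,\infty[$ we have $\rho<H$, and \eqref{eq:level} lets us complete a square:
\[
\gamma[\rho]=\tfrac12\big(\rho_x+z(\rho)\big)^2-z(\rho)\rho_x+\tfrac12\int_0^\rho\big(x^2-\sigma(r)^2\big)\dd r.
\]
The square vanishes for $\rho=u$. By Lemma \ref{lem:slope}, the function $\sigma(r)^2+4\sqrt r$ is non-increasing. Also, $x=\sigma(u(x))$ for $x\le R$, and $x\ge\sigma(0)$ for $x\ge R$. Hence $\frac12\int_u^\rho(x^2-\sigma^2)\dd r\ge2d$, and
\[
\int_{x_0}^\infty q\dd x\ge2\int_{x_0}^\infty d\dd x+\int_{u(x_0)}^{\rho(x_0)}\big[z(r)-z(u(x_0))\big]\dd r\ge2\int_{x_0}^\infty d\dd x-K\|w\|_\infty^2.
\]
The last step uses \eqref{eq:close} and the local Lipschitz continuity of $z$ on $]0,H[$. The same estimate holds on $]-\infty,-x_0]$. On $[-x_0,x_0]$ we have $d\le Kw^2$, so $q\ge2d-Kw^2$ there.

Altogether, $2\int d\dd x\le\mf(\rho)+K\|w\|_\infty^2$. With \eqref{eq:q}, this gives
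\begin{equation}\label{eq:garding}
\|w_x\|_2^2\le3\mf(\rho)+K\|w\|_\infty^2.
\end{equation}
Loeper's inequality \cite{L} states that $\|w\|_{\dot H^{-1}}^2\le\max\{\|\rho\|_\infty,\|u\|_\infty\}\,\wass^2(\rho,u)$. By \eqref{eq:Tal} and \eqref{eq:close}, this is at most $K\mf(\rho)$. Therefore
\[
\|w\|_2^2\le K\mf(\rho)^{1/2}\|w_x\|_2,\qquad\|w\|_\infty^2\le\|w\|_2\|w_x\|_2\le K\mf(\rho)^{1/4}\|w_x\|_2^{3/2}.
\]
Inserting this in \eqref{eq:garding} and using Young's inequality, we get $\|w\|_{H^1}^2\le K\mf(\rho)$. Finally, the masses are equal, so $\|w\|_1=2\int(u-\rho)_+\dd x\le2\sqrt{2R}\,\|w\|_2$.
\end{proof}

This completes the proof of Theorem \ref{thm:ineq}.

\subsection{Decay along the limit curve}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Iterating Lemma \ref{lem:stepdecay} gives $\mf(\rho^\tau(t))\le(1+2\tau)^{-t/\tau}\mf(\rho_0)$. By Lemma \ref{lem:comp}, the limit satisfies $\mf(\rho(t))\le e^{-2t}\mf(\rho_0)$. The remaining estimates follow from \eqref{eq:Tal} and \eqref{eq:H1}.
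\end{proof}

\appendix
\section{Optimality of the constants}
\begin{proof}[Proof of Proposition \ref{prop:opt}]
(a) For $\hat\rho=\bar\rho(\cdot-a)$ we have $\md(\hat\rho)=2\mf(\hat\rho)=\wass^2(\hat\rho,\bar\rho)=a^2$. If $\rho\in\mx_1$ has mean $m$, then
\[
\mf(\rho)=\mf(\rho(\cdot+m))+\tfrac12m^2,\qquad\wass^2(\rho,\hat\rho)\ge(m-a)^2.
\]
So the only minimizer for the step from $\hat\rho$ is $\bar\rho(\cdot-a/(1+\tau))$. The variational solution is therefore $\bar\rho(\cdot-ae^{-t})$. For $a\neq0$, its distance to $\bar\rho$ in $L^1$ and in $H^1$ is at least a positive multiple of $e^{-t}$.

(b) Let $\theta=1$ and $\md(\rho)<\infty$. For small $\delta>0$, the function $h(r)+\delta r^{3/2}$ satisfies Hypothesis \ref{hyp}. This modification changes $\sqrt\rho\,\mu_x$ by $\frac34\delta\rho_x\in L^2(\R)$. So the inequality $\md(\rho)\ge2(\me(\rho)-\me(\eta))$, for each fixed $\eta\in\mx_1$, passes to the limit $\delta\to0$.

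Now let $\theta>1$ and $h(r)=-\frac23\theta r^{3/2}$. Let $c>0$ solve $12c=\frac12+\theta\sqrt c$, so that $c>\frac1{16}$. The function $c(R^2-x^2)_+^2$ solves \eqref{eq:ode} with $C=(\frac12-8c)R^2<0$. Let $\eta_M$ be the member of this family with mass $M$. By scaling, $\me(\eta_M)=M^{7/5}\me(\eta_1)$. Since $\frac{\mathrm d}{\mathrm dM}\me(\eta_M)=C<0$, we have $\me(\eta_1)<0$.

Take $\rho=\eta_{1/2}(\cdot-a)+\eta_{1/2}(\cdot+a)$, with $a$ so large that the two supports are disjoint. Then $\md(\rho)=a^2$, whereas
\[
2\big(\me(\rho)-\me(\eta_1)\big)=a^2+2\big(2^{-2/5}-1\big)\me(\eta_1)>a^2.\qedhere
\]
\end{proof}

\end{document}
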